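\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\EW}{\mathbb E_{\mathcal W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{{\rm d}}

\begin{document}

\title{\bf\Large A short proof of the limit theorems for diffusions\\ in a time-varying Wiener environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\small {\bf Abstract}\; Offret proved that the Ornstein-Uhlenbeck process, perturbed by a stationary dynamical Wiener potential, has a unique quasi-invariant measure, and that quenched and annealed convergence hold in weighted total variation. We give a short proof of this theorem. It rests on two elementary facts: an exit-time bound which involves only the supremum of the potential, and a one-step contraction for a geometric mean of two norms. The proof also gives Gaussian tails and Gaussian weights in the annealed statements. The quenched central limit theorem for a vanishing perturbation follows from the same estimates.}

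\medskip\noindent
{\small {\bf Key words}\; Time-inhomogeneous Brox's diffusion $\cdot$ Quasi-invariant measure $\cdot$ Exit time $\cdot$ Harris theorem in random environment}

\tableofcontents

\section{Introduction}

A Brownian particle in a Brownian potential is trapped by the valleys of that potential. If the potential fades fast enough with time, the particle becomes diffusive again. At the critical speed it is diffusive, but its rescaled law keeps fluctuating with the environment. This picture was established by Offret \cite{Off}, and our purpose is to prove it by simpler means.

\subsection{The Wiener space}

Let $\Theta$ be the set of continuous functions $\theta:\R\to\R$ with $\theta(0)=0$ and $\theta(x)=o(x^2)$ as $|x|\to\infty$. We give it the topology of locally uniform convergence, whose Borel sets are generated by the cylinders. Let $\W$ be the law of two-sided Brownian motion, and $\EW$ the corresponding expectation. The transformations
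\[
T_t\theta(x):=e^{-t/4}\,\theta(e^{t/2}x),\qquad t\in\R,
\]
form a group which preserves $\W$.

\subsection{The results of Schumacher, Brox and Offret}

Consider the formal equation
\begin{equation}\label{brox}
\dd Y_u=\dd B_u-\frac{\theta'(Y_u)}{2u^{\beta}}\,\dd u,\qquad u\ge1.
\end{equation}
For $\beta=0$, Schumacher \cite{Sch} and Brox \cite{Brox} showed that $Y_u$ is of order $(\log u)^2$. Gradinaru and Offret \cite{GO} studied deterministic power potentials, and found a transition at $\beta=1/4$ for the potential $|x|^{1/2}$. Offret \cite{Off} then treated Brownian potentials for $\beta\ge1/4$. His main theorem \cite[Theorem 2.3]{Off} concerns $\beta=1/4$, and its companion \cite[Theorem 2.4]{Off} concerns $\beta>1/4$.

The proof in \cite{Off}, the only one we know of, approximates $\theta$ by piecewise affine functions, controlled through a weighted H\"older seminorm and Fernique's theorem. Two families of Lyapunov functions are built from these approximations. Aronson's lower bound then provides coupling sets, the bound of Douc, Moulines and Rosenthal \cite{DMR} is applied, and the maximal products occurring in that bound are estimated along the environment.

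None of these steps is needed below, and we use no result of \cite{Off}. Besides basic stochastic calculus and Birkhoff's theorem, we only quote two textbook facts on equations with continuous coefficients, stated in Section \ref{sec:sde}.

\subsection{Overview of the article}

Section \ref{sec:model} contains the statements and the ideas of the proofs, and Section \ref{sec:brox} translates the statements to equation (\ref{brox}). The exit-time bound is proved in Section \ref{sec:pre1} and used in Section \ref{sec:exist} to construct the process. The contraction is proved in Section \ref{sec:pre2}. The limit theorems are deduced in Sections \ref{sec:main} and \ref{sec:clt}.

\section{Model and statement of results}\label{sec:model}

\subsection{The diffusion and its cocycle property}

Fix $r\ge0$ and put
\[
\theta_t:=e^{-rt}\,T_t\theta,\qquad Q_\theta(t,x):=\frac{x^2}{2}+\theta_t(x).
\]
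We study the formal equation
\begin{equation}\label{Z}
\dd Z_t=\dd B_t-\tfrac12\partial_xQ_\theta(t,Z_t)\,\dd t,\qquad Z_0=z.
\end{equation}
Its meaning is the one given in \cite{Off}. Set
\[
L_\theta:=\partial_t+\tfrac12e^{Q_\theta}\partial_x\big(e^{-Q_\theta}\partial_x\big),\qquad
D(L_\theta):=\{F\in{\rm C}^1: e^{-Q_\theta}\partial_xF\in{\rm C}^1\},
\]
where ${\rm C}^1$ refers to both variables. A weak solution is a continuous process, defined up to its explosion time, such that $F(t,Z_t)-\int_0^tL_\theta F(s,Z_s)\,\dd s$ is a local martingale up to that time for every $F\in D(L_\theta)$. We write $P_t(\theta)f(z):=\mathbb E[f(Z_t)]$ for the quenched kernel and $\widehat P_t:=\EW[P_t]$ for the annealed one.

\begin{thm}\label{exist}
For all $\theta\in\Theta$ and $z\in\R$, equation (\ref{Z}) has a weak solution, which is unique in law and does not explode. It is a Markov process whose kernel from time $s$ to time $s+t$ is $P_t(\theta_s)$. In particular
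\begin{equation}\label{cocycle}
P_{s+t}(\theta)=P_s(\theta)P_t(\theta_s).
\end{equation}
For bounded continuous $f$, the map $(\theta,t,z)\mapsto P_t(\theta)f(z)$ is continuous.
\end{thm}

This is all we need to know about the construction. The further properties given in \cite[Theorems 2.1 and 2.2]{Off}, such as the case $r<0$ and the density bounds, play no role here and are not reproved.

\subsection{The quasi-invariant measure and the Gaussian regime}

For $0<\alpha<1$ let
\[
U_\alpha(x):=\exp(\alpha x^2/2),\qquad V_\alpha(x):=\exp(|x|^\alpha).
\]
For a finite signed measure $\xi$ and a weight $F\ge1$, put $\|\xi\|_F:=\int F\,\dd|\xi|$ and $\|\xi\|:=|\xi|(\R)$. Let $\mathcal M_{1,F}$ be the set of probability measures $\nu$ with $\nu(F)<\infty$. A random probability measure is a probability kernel $\theta\mapsto\mu_\theta$ from $\Theta$ to $\R$, and we put $\hat\mu:=\EW[\mu_\theta]$.

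\begin{thm}\label{main}
Let $r=0$. There is a random probability measure $\mu$, unique up to a $\W$-null set, such that for every $t\ge0$
\begin{equation}\label{inv}
\mu_\theta P_t(\theta)=\mu_{T_t\theta}\qquad\W\mbox{-a.s.}
\end{equation}
There is also $\lambda>0$ such that the following hold for every $\alpha\in(0,1)$.
\begin{enumerate}
\item[(i)] $\hat\mu(U_\alpha)<\infty$. In particular $\mu_\theta\in\mathcal M_{1,U_\alpha}$ almost surely, and $\hat\mu\in\mathcal M_{1,V_\alpha}$.
\item[(ii)] For almost every $\theta$ and every $\nu\in\mathcal M_{1,U_\alpha}$,
\[
\limsup_{t\to\infty}\frac1t\log\|\nu P_t(\theta)-\mu_{T_t\theta}\|_{U_\alpha}\le-\lambda.
\]
\item[(iii)] For $F\in\{U_\alpha,V_\alpha\}$ and every $\nu\in\mathcal M_{1,F}$, one has $\|\nu\widehat P_t-\hat\mu\|_F\to0$ as $t\to\infty$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 2.3]{Off}, where the annealed assertions are obtained for the weight $V_\alpha$ only.

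The first idea is that the eigenfunctions of the generator in the potential $b\theta$ are log-convex in $b$. One explicit derivative at $b=0$ therefore controls both their size and their variation with $b$. This gives a Gaussian exit bound which requires no modulus of continuity of $\theta$ (Proposition \ref{exit}), and then the drift inequality $P_1U_\alpha\le e^KU_\alpha^\kappa$ with $\kappa<1$. The series we use for the eigenfunctions is classical \cite{IM}, and the bound is of Carne-Varopoulos type \cite{Carne,Var}. For potentials which do not depend on time, Wang, Yang and Zhang \cite{WYZ} obtain an exit bound of the same shape by Moser iteration, and Chen and Wang \cite{CW} prove heat kernel estimates for Brox's diffusion.

The second idea is that $\|\xi\|^{1-\eta}\|\xi\|_{U_{1/2}}^\eta$ contracts in one step, by a random factor whose logarithm has negative mean (Proposition \ref{contr}). The two cases in that proof come from the proofs of Harris' theorem by Hairer and Mattingly \cite{HM} and by Ca\~nizo and Mischler \cite{CM}, who use a sum of the two norms. A related product of a distance and a Lyapunov function appears in \cite{HMS}. The advantage of a product here is that one deterministic $\eta$ serves for all environments, so that Birkhoff's theorem applies directly. The measure $\mu$ is then obtained by the usual backward iteration, as in \cite{Kif,Off,Tru}.

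\begin{thm}\label{clt}
Let $r>0$. For almost every $\theta$ and every $z\in\R$, the law $\delta_zP_t(\theta)$ converges weakly to $\mathcal N(0,1)$ as $t\to\infty$.
\end{thm}

This is \cite[Theorem 2.4]{Off}. As in \cite{GO,Off}, the reason is tightness together with convergence of the coefficients.

\section{Application to time-inhomogeneous Brox's diffusions}\label{sec:brox}

Let $\beta:=r+1/4$. We recall the change of variables of \cite{GO,Off}. Equation (\ref{brox}) is the martingale problem for
\[
\mathcal L_\theta:=\partial_u+\tfrac12e^{u^{-\beta}\theta}\partial_y\big(e^{-u^{-\beta}\theta}\partial_y\big),\qquad
D(\mathcal L_\theta):=\{G\in{\rm C}^1:e^{-u^{-\beta}\theta}\partial_yG\in{\rm C}^1\}.
\]
Put $F(t,x):=G(e^t,e^{t/2}x)$. Since $\theta_t(x)=e^{-\beta t}\theta(e^{t/2}x)$, the chain rule shows that $G\mapsto F$ is a bijection from $D(\mathcal L_\theta)$ onto $D(L_\theta)$, and that $L_\theta F(t,x)=e^t\mathcal L_\theta G(e^t,e^{t/2}x)$. Hence $Z$ solves (\ref{Z}) if and only if
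\begin{equation}\label{Y}
Y_u:=\sqrt u\,Z_{\log u},\qquad u\ge1,
\end{equation}
solves (\ref{brox}) with $Y_1=z$. Theorems \ref{main} and \ref{clt} thus give back \cite[Corollaries 3.1 and 3.2]{Off}.

\begin{coro}
Let $\beta=1/4$ and $\alpha\in(0,1)$. If the law of $Y_1$ is in $\mathcal M_{1,U_\alpha}$, then almost surely the quenched law of $Y_u/\sqrt u$ is within $u^{-\lambda+o(1)}$ of $\mu_{T_{\log u}\theta}$ in $\|\cdot\|_{U_\alpha}$. If the law of $Y_1$ is in $\mathcal M_{1,F}$, with $F\in\{U_\alpha,V_\alpha\}$, then the annealed law of $Y_u/\sqrt u$ tends to $\hat\mu$ in $\|\cdot\|_F$. For $\beta>1/4$, the quenched law of $Y_u/\sqrt u$ almost surely tends weakly to $\mathcal N(0,1)$.
\end{coro}

\section{Preliminaries of Theorem \ref{exist}}\label{sec:pre1}

\subsection{An equivalent equation with continuous coefficients}\label{sec:sde}

We use two facts about the equation $\dd X_t=\sigma(t,X_t)\,\dd B_t+d(t,X_t)\,\dd t$, where $\sigma>0$ and $d$ are continuous on $[0,\infty)\times\R$.
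\begin{enumerate}
\item[(A)] From each initial time and point there is a weak solution up to explosion, unique in law. If these solutions do not explode, they form a Markov family \cite[Theorem 7.2.1 and Section 10.1]{SV}.
\item[(B)] If nonexplosive pairs $(\sigma_n,d_n)$ of this kind converge locally uniformly to another such pair, and the initial points converge, then the laws converge weakly on path space \cite[Theorem 11.1.4]{SV}.
\end{enumerate}
Following \cite{Brox,Off}, we change the scale by
\[
S_\theta(t,x):=\int_0^xe^{Q_\theta(t,y)}\,\dd y
=e^{-t/2}\int_0^{e^{t/2}x}\exp\Big(\frac{e^{-t}v^2}{2}+e^{-\beta t}\theta(v)\Big)\dd v.
\]
The second form shows that $S_\theta$ is ${\rm C}^1$, and that $S_\theta$ and its first derivatives are continuous in $(\theta,t,x)$. As $Q_\theta(t,x)\to\infty$ when $|x|\to\infty$, the map $S_\theta(t,\cdot)$ is an increasing bijection of $\R$. Its inverse $H_\theta(t,\cdot)$ is again ${\rm C}^1$ in $(t,x)$ and continuous in $(\theta,t,x)$. Put
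\[
\sigma_\theta(t,x):=\partial_xS_\theta(t,H_\theta(t,x)),\quad
d_\theta(t,x):=\partial_tS_\theta(t,H_\theta(t,x)),\quad
\widetilde L_\theta:=\partial_t+\tfrac12\sigma_\theta^2\partial_x^2+d_\theta\partial_x.
\]
If $F(t,x)=G(t,S_\theta(t,x))$, then $e^{-Q_\theta}\partial_xF=(\partial_xG)(t,S_\theta)$. So $F\in D(L_\theta)$ if and only if $G$ and $\partial_xG$ are ${\rm C}^1$, and in that case $L_\theta F=(\widetilde L_\theta G)(t,S_\theta)$. These functions $G$ include the smooth ones, and It\^o's formula applies to all of them. Therefore $Z$ solves (\ref{Z}) if and only if $X_t:=S_\theta(t,Z_t)$ solves
\begin{equation}\label{X}
\dd X_t=\sigma_\theta(t,X_t)\,\dd B_t+d_\theta(t,X_t)\,\dd t,\qquad X_0=S_\theta(0,z).
\end{equation}
The two processes have the same explosion time. By (A), $Z$ exists and is unique in law up to that time.

\subsection{A Gaussian bound for exit times}

\begin{prop}\label{exit}
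Let $Y$ be given by (\ref{Y}), let $R>0$, and let $\tau_R$ be the first time at which $|Y-z|=R$. For all $u>1$,
\[
\mathbb P(\tau_R\le u)\le2\exp\Big(m-\frac{R^2}{2(u-1)}\Big),\qquad\mbox{where }\ m:=\max_{|y-z|\le R}|\theta(y)|.
\]
\end{prop}

\begin{proof}
We only use the martingale problem for $\mathcal L_\theta$ and the continuity of $\theta$, so after a translation we may take $z=0$. Fix $k>0$. For $b\in\R$ and $y\ge0$ put
\[
\phi_b(y):=1+\sum_{n\ge1}k^{2n}\int_{0<y_1<\dots<y_{2n}<y}\exp\Big(b\sum_{j=1}^{2n}(-1)^j\theta(y_j)\Big)\,\dd y_1\cdots\dd y_{2n}.
\]
For $y<0$, reverse the inequalities in the domain of integration. This domain has volume $|y|^{2n}/(2n)!$, so the series and its derivative in $b$ converge locally uniformly. Moreover $\phi_0(y)=\cosh ky$ and
\[
\phi_b(y)=1+k^2\int_0^ye^{b\theta(v)}\int_0^ve^{-b\theta(w)}\phi_b(w)\,\dd w\,\dd v.
\]
Thus $\phi_b$ and $e^{-b\theta}\phi_b'$ are ${\rm C}^1$ in $(b,y)$, and $e^{b\theta}(e^{-b\theta}\phi_b')'=k^2\phi_b$.

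Differentiate the series at $b=0$. In the term containing $\theta(y_j)$, put $v=y_j$ and integrate out the other variables. Summing separately over even and odd $j$ gives, for $y\ge0$,
\begin{align*}
\partial_b\phi_b(y)\big|_{b=0}&=k\int_0^y\theta(v)\big[\sinh (kv)\cosh (k(y-v))-\cosh (kv)\sinh (k(y-v))\big]\dd v\\
&=k\int_0^y\theta(v)\sinh (k(2v-y))\,\dd v.
\end{align*}
For $0\le y\le R$ this is at most $m(\cosh ky-1)$ in absolute value, and by reflection the same bound holds for $-R\le y\le0$. Hence $\partial_b\log\phi_b(y)\ge-m$ at $b=0$. But $b\mapsto\log\phi_b(y)$ is convex, by H\"older's inequality applied to the series. So this lower bound holds for all $b\ge0$, that is,
\begin{equation}\label{mono}
b\longmapsto e^{bm}\phi_b(y)\quad\mbox{is nondecreasing on }[0,\infty),\qquad|y|\le R.
\end{equation}

Now let $b(v):=v^{-\beta}$ and
\[
G(v,y):=e^{-k^2(v-1)/2}\,e^{b(v)m}\,\phi_{b(v)}(y).
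\]
Then $G\in D(\mathcal L_\theta)$ and $G(1,0)=e^m$. In $\mathcal L_\theta G$, the space derivatives cancel the time derivative of the first factor. Since $b(v)$ is decreasing and positive, (\ref{mono}) gives
\[
\mathcal L_\theta G(v,y)\le0\quad\mbox{and}\quad G(v,y)\ge e^{-k^2(v-1)/2}\cosh ky,\qquad|y|\le R.
\]
So $G(v\wedge\tau_R,Y_{v\wedge\tau_R})$ is a positive supermartingale, and
\[
\mathbb P(\tau_R\le u)\,e^{-k^2(u-1)/2}\cosh kR\le e^m.
\]
Use $\cosh kR\ge e^{kR}/2$ and take $k=R/(u-1)$.
\end{proof}

\section{Proof of Theorem \ref{exist}}\label{sec:exist}

In Proposition \ref{exit} we have $m=o(R^2)$ as $R\to\infty$. Hence $\mathbb P(\tau_R\le u)\to0$ for each $u$, and there is no explosion. Since $Q_\theta(s+t,x)=Q_{\theta_s}(t,x)$, starting at time $s$ in the environment $\theta$ amounts to starting at time $0$ in the environment $\theta_s$. The Markov property and (\ref{cocycle}) now follow from (A). By (B), the law of the solution of (\ref{X}) depends continuously on $(\theta,z)$. This gives the last assertion, because $Z_t=H_\theta(t,X_t)$ and $H$ is jointly continuous.\hfill$\Box$

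\section{Preliminaries of Theorems \ref{main} and \ref{clt}}\label{sec:pre2}

\subsection{The environment}

The size of the environment will be measured by
\[
M_\ve(\theta):=\sup_{y\in\R}\big(|\theta(y)|-\ve y^2\big)\in[0,\infty),\qquad\ve>0.
\]

\begin{lem}\label{env}
Each $M_\ve$ has exponential moments of all orders. Almost surely, $M_\ve(T_t\theta)=o(|t|)$ as $|t|\to\infty$, for every $\ve>0$. The map $T_1$ is ergodic.
\end{lem}

\begin{proof}
For any $c>0$ we have $\ve y^2\ge c|y|-c^2/(4\ve)$, and $\sup_{y\ge0}(\theta(y)-cy)$ is exponentially distributed with parameter $2c$. By symmetry this proves the first claim. The Borel-Cantelli lemma then gives the second one along integers, for rational $\ve$. It extends to all $t$ and $\ve$ because $M_\ve$ is monotone in $\ve$ and $M_\ve(T_s\theta)\le M_{\ve/e}(\theta)$ for $0\le s\le1$.

Finally $|\EW[\theta(x)\,T_t\theta(y)]|\le e^{-t/4}|x|$. As the field is Gaussian, finitely many values of $\theta$ and of $T_t\theta$ become independent as $t\to\infty$. Bounded continuous cylinder functions are dense in ${\rm L}^2(\W)$, so $T_1$ is mixing.
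\end{proof}

\subsection{A sublinear drift condition}

\begin{prop}\label{drift}
Let $a,\alpha\in(0,1)$ and put $a_t:=(1+(a^{-1}-1)e^{-t})^{-1}$. If $s>0$ and $\alpha<a_s$, there are $C\ge1$ and $\ve>0$ such that
\[
P_t(\theta)U_\alpha\le Ce^{M_\ve(\theta)}U_a,\qquad\theta\in\Theta,\quad s\le t\le s+1.
\]
\end{prop}

\begin{proof}
Choose $\ve$ such that $\alpha':=a_s-2\ve e^{s+1}>\alpha$. Let $x\ge0$, $u:=e^t$ and $R:=\sqrt u\,x-|z|$. If $R>0$, then $|Z_t|\ge x$ implies $\tau_R\le u$. In this case $m\le M_\ve(\theta)+\ve ux^2$, and the Cauchy-Schwarz inequality gives
\[
a_tx^2=\frac{(R+|z|)^2}{u-1+a^{-1}}\le\frac{R^2}{u-1}+az^2.
\]
Since $a_t\ge a_s$, Proposition \ref{exit} yields
\[
\mathbb P(|Z_t|\ge x)\le2e^{M_\ve(\theta)}U_a(z)\,e^{-\alpha'x^2/2}.
\]
If $R\le0$, then $a_tx^2\le az^2$ and the right side exceeds $1$, so the bound still holds. Integrate it against $U_\alpha'(x)\,\dd x$ on $[0,\infty)$.
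\end{proof}

For $a=\alpha$ we have $a_1>\alpha$, so the proposition applies with $s=1$ and $a=\kappa\alpha$ for some $\kappa\in(0,1)$. Thus for each $\alpha$ there are $\kappa<1$ and $K=\log C+M_\ve\ge0$ such that
\begin{equation}\label{D}
P_t(\theta)U_\alpha\le e^{K(\theta)}U_\alpha^\kappa,\qquad1\le t\le2.
\end{equation}
We record two consequences. By H\"older's inequality, every signed measure $\xi$ satisfies
\begin{equation}\label{H}
\|\xi P_t(\theta)\|_{U_\alpha}\le e^{K(\theta)}\|\xi\|^{1-\kappa}\|\xi\|_{U_\alpha}^\kappa,\qquad1\le t\le2.
\end{equation}
Next, for $t\ge1$ and $n:=\lfloor t\rfloor$, write $P_t(\theta)=P_1(\theta_0)\cdots P_1(\theta_{n-2})P_{t-n+1}(\theta_{n-1})$. Apply (\ref{D}) to each factor, together with Jensen's inequality $P(U_\alpha^q)\le(PU_\alpha)^q$ for $0<q\le1$. This gives
\begin{equation}\label{I}
P_t(\theta)U_\alpha\le\exp\Big(\sum_{j=0}^{n-1}\kappa^jK(\theta_{n-1-j})\Big)U_\alpha.
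\end{equation}

\subsection{Crossing of paths}

Put $p_\theta(z):=\min_\pm\mathbb E[(\pm Z_1)^+\wedge1]$, where $Z$ solves (\ref{Z}). By Theorem \ref{exist}, this is a continuous function of $(\theta,z)$.

\begin{lem}\label{cross}
For all $\theta\in\Theta$ and $x,y\in\R$, we have $p_\theta(x)>0$ and
\[
\|\delta_xP_1(\theta)-\delta_yP_1(\theta)\|\le2\big(1-p_\theta(x)p_\theta(y)\big).
\]
\end{lem}

\begin{proof}
Positivity follows from a standard barrier argument. Let $X$ solve (\ref{X}), and let $\ell$ be affine with $\ell(0)=X_0$ and $\ell(1)=\pm1$. Put $w(t,v):=1-(v-\ell(t))^2$ and $h:=(w^+)^3$, which is ${\rm C}^2$. On the bounded set $\{w>0,\ 0\le t\le1\}$,
\[
\widetilde L_\theta h=12\sigma_\theta^2w(1-w)+3w^2(\partial_tw+d_\theta\partial_vw-\sigma_\theta^2)\ge c_1w-c_2w^2\ge-c_3h
\]
for some positive constants $c_i$, while $\widetilde L_\theta h=0$ where $w\le0$. So $\mathbb E[h(1,X_1)]\ge e^{-c_3}$, and $\pm X_1>0$ with positive probability. Since $Z_1$ and $X_1$ have the same sign, $p_\theta>0$.

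For the inequality we use Doeblin's coupling. Let $Z,Z'$ be independent solutions started from $x<y$, and let $\tau$ be their first meeting time. The paths are continuous, so
\[
\mathbb P(\tau\le1)\ge\mathbb P(Z_1>0)\,\mathbb P(Z_1'<0)\ge p_\theta(x)p_\theta(y).
\]
For continuous $f$ with $|f|\le1$, put $f_t:=P_{1-t}(\theta_t)f$. Then $f_t(Z_t)-f_t(Z_t')$, $0\le t\le1$, is a continuous martingale bounded by $2$, and it vanishes at time $\tau$ if $\tau\le1$. Optional stopping gives $|f_0(x)-f_0(y)|\le2\,\mathbb P(\tau>1)$. Take the supremum over $f$.
\end{proof}

\subsection{Contraction of a geometric mean}

\begin{prop}\label{contr}
Let $r=0$. There is $g\in{\rm L}^1(\W)$ with $\lambda:=-\EW[g]>0$ such that, for all $\theta\in\Theta$, $n\ge0$ and all signed measures $\xi$ with $\xi(\R)=0$,
\[
\|\xi P_n(\theta)\|\le\|\xi\|_{U_{1/2}}\exp\Big(\sum_{j=0}^{n-1}g(T_j\theta)\Big).
\]
\end{prop}

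\begin{proof}
Write $U:=U_{1/2}$ and $P:=P_1(\theta)$, and take $\kappa,K$ from (\ref{D}) with $\alpha=1/2$. Put
\[
\Lambda:=\exp\Big(\frac{K+1}{1-\kappa}\Big),\qquad
\delta(\theta):=\frac14\min\{p_\theta(x)^2:U(x)\le4\Lambda(\theta)\}.
\]
Then $\delta$ is measurable, and it is positive by Lemma \ref{cross}. Let $\xi$ have total mass zero and $0<\|\xi\|_U<\infty$. We always have $\|\xi P\|\le\|\xi\|$ and, by (\ref{H}), $\|\xi P\|_U\le e^K\|\xi\|_U$. One of these two bounds can be improved.

\smallskip
\emph{If $\|\xi\|_U\ge\Lambda\|\xi\|$}, then (\ref{H}) gives $\|\xi P\|_U\le e^K\Lambda^{\kappa-1}\|\xi\|_U=e^{-1}\|\xi\|_U$.

\smallskip
\emph{If $\|\xi\|_U<\Lambda\|\xi\|$}, normalise so that $\xi=\nu_+-\nu_-$ with mutually singular probability measures $\nu_\pm$. Then $\nu_\pm(U)\le2\Lambda$, so each of them gives mass at least $1/2$ to $\{U\le4\Lambda\}$. Integrating Lemma \ref{cross} against $\nu_+\otimes\nu_-$, we get
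\[
\|\xi P\|\le2\big(1-\nu_+(p_\theta)\nu_-(p_\theta)\big)\le2(1-\delta)\le e^{-\delta}\|\xi\|.
\]

For $0<\eta<1$ let $N(\xi):=\|\xi\|^{1-\eta}\|\xi\|_U^\eta$. In both cases
\[
N(\xi P)\le e^{g(\theta)}N(\xi),\qquad g:=\max\{-\eta,\ \eta K-(1-\eta)\delta\}.
\]
Now $-1\le g/\eta\le K$, and $g/\eta\to-1$ pointwise as $\eta\to0$. By dominated convergence, $\EW[g]<0$ for small $\eta$. Fix such an $\eta$, iterate by means of (\ref{cocycle}), and use $\|\xi\|\le N(\xi)\le\|\xi\|_U$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

Here $r=0$, so $\theta_t=T_t\theta$. Let $g,\lambda$ be as in Proposition \ref{contr}. By Lemma \ref{env} and Birkhoff's theorem, there is a set $\Theta_0$ of full measure on which
\[
\frac1n\sum_{j=1}^ng(T_{\pm j}\theta)\longrightarrow-\lambda\qquad\mbox{and}\qquad M_\ve(T_t\theta)=o(|t|)\ \mbox{ for all }\ve>0.
\]

\subsection{The quasi-invariant measure and its tails}

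Put $\mu^t_\theta:=\delta_0P_t(T_{-t}\theta)$. For $n+1\le t\le n+2$, the cocycle property gives
\[
\mu^t_\theta-\mu^n_\theta=\xi P_n(T_{-n}\theta),\qquad\xi:=\delta_0P_{t-n}(T_{-t}\theta)-\delta_0.
\]
By (\ref{D}) with $\alpha=1/2$ and Proposition \ref{contr}, we get for $\theta\in\Theta_0$, uniformly in such $t$,
\[
\|\mu^t_\theta-\mu^n_\theta\|\le\big(1+e^{K(T_{-t}\theta)}\big)\exp\Big(\sum_{j=1}^ng(T_{-j}\theta)\Big)=e^{-\lambda n+o(n)}.
\]
So $\mu^t_\theta$ converges in total variation as $t\to\infty$ through the reals. For any $\theta\in\Theta$, let $\mu_\theta$ be the total variation limit of the sequence $(\mu^n_\theta)$ if it exists, and $\delta_0$ otherwise. This defines a probability kernel. For $\theta\in\Theta_0$ and $t\ge0$,
\[
\mu^n_{T_t\theta}=\mu^{n-t}_\theta P_t(\theta)\xrightarrow[n\to\infty]{}\mu_\theta P_t(\theta).
\]
Hence (\ref{inv}) holds on $\Theta_0$, for all $t\ge0$ simultaneously.

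Now fix any $\alpha$, and let $\kappa,K$ be given by (\ref{D}). Take expectations in (\ref{I}), using the convexity of the exponential with the weights $(1-\kappa)\kappa^j$ and the invariance of $\W$. This gives
\begin{equation}\label{A}
\widehat P_tU_\alpha\le C_\alpha U_\alpha\quad(t\ge1),\qquad C_\alpha:=\EW\big[e^{K/(1-\kappa)}\big],
\end{equation}
and $C_\alpha$ is finite by Lemma \ref{env}. Since $\EW[\mu^n_\theta(U_\alpha)]=\widehat P_nU_\alpha(0)$, Fatou's lemma shows that $\hat\mu(U_\alpha)\le C_\alpha$. This proves (i).

\subsection{Quenched convergence and uniqueness}

Let $\theta\in\Theta_0$ satisfy $\mu_\theta(U_\alpha)<\infty$, and let $\nu\in\mathcal M_{1,U_\alpha}$. Put
\[
\xi_t:=(\nu-\mu_\theta)P_t(\theta)=\nu P_t(\theta)-\mu_{T_t\theta}.
\]
Since $a_s\to1$ as $s\to\infty$, Proposition \ref{drift} gives an integer $s$ with $P_s(\theta)U_{1/2}\le C(\theta)U_\alpha$. So $\|\xi_s\|_{U_{1/2}}<\infty$, and Proposition \ref{contr}, applied from time $s$, yields $\|\xi_n\|\le e^{-\lambda n+o(n)}$.

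Let $\gamma:=\limsup_{t\to\infty}t^{-1}\log\|\xi_t\|_{U_\alpha}$. As $K(T_n\theta)=o(n)$, inequality (\ref{I}) shows that $\gamma\le0$. By (\ref{H}),
\[
\|\xi_t\|_{U_\alpha}\le e^{K(T_n\theta)}\|\xi_n\|^{1-\kappa}\|\xi_n\|_{U_\alpha}^\kappa,\qquad n+1\le t\le n+2.
\]
Hence $\gamma\le-(1-\kappa)\lambda+\kappa\gamma$, so $\gamma\le-\lambda$. This proves (ii).

Let $\mu'$ be another random probability measure satisfying (\ref{inv}). By (ii) and bounded convergence, almost surely
\[
\|\mu'_{T_n\theta}-\mu_{T_n\theta}\|\le\int\|\delta_zP_n(\theta)-\mu_{T_n\theta}\|\,\mu'_\theta(\dd z)\longrightarrow0.
\]
The law of the left side does not depend on $n$. So $\mu'=\mu$ almost surely.

\subsection{Annealed convergence}

Fix $z$ and put $\zeta_t:=\delta_z\widehat P_t-\hat\mu=\EW[\delta_zP_t(\theta)-\mu_{T_t\theta}]$. By (ii) and bounded convergence, $\|\zeta_t\|\to0$. For $\alpha<\alpha'<1$, the norm $\|\zeta_t\|_{U_{\alpha'}}$ is bounded on $t\ge1$, by (\ref{A}) and (i). Thus
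\[
\|\zeta_t\|_{U_\alpha}\le\|\zeta_t\|^{1-\alpha/\alpha'}\,\|\zeta_t\|_{U_{\alpha'}}^{\alpha/\alpha'}\longrightarrow0.
\]
Since $V_\alpha/U_\alpha$ is bounded, (iii) holds for $\nu=\delta_z$ and both weights. For general $\nu\in\mathcal M_{1,F}$ we have
\[
\|\nu\widehat P_t-\hat\mu\|_F\le\int\|\delta_z\widehat P_t-\hat\mu\|_F\,\nu(\dd z).
\]
By dominated convergence, it suffices to show that $\widehat P_tF\le CF$ for all $t\ge1$. For $F=U_\alpha$ this is (\ref{A}). The ratio $V_\alpha/U_\alpha$ is positive, continuous and eventually decreasing in $|x|$. Treating $|x|\le|z|$ and $|x|>|z|$ separately, we find a constant $C'$ with
\[
V_\alpha(x)\le V_\alpha(z)\Big(1+C'\,\frac{U_\alpha(x)}{U_\alpha(z)}\Big),\qquad x,z\in\R.
\]
Then (\ref{A}) gives $\widehat P_tV_\alpha\le(1+C'C_\alpha)V_\alpha$, and (iii) follows.\hfill$\Box$

\section{Proof of Theorem \ref{clt}}\label{sec:clt}

Let $r>0$. By Lemma \ref{env}, almost surely $M_\ve(\theta_t)\le e^{-rt}M_\ve(T_t\theta)\to0$ for every $\ve>0$. Fix such a $\theta$. Then $\theta_t\to0$ locally uniformly. Also $\sup_jK(\theta_j)<\infty$, so by (\ref{I}) the laws $\nu_t:=\delta_zP_t(\theta)$, $t\ge1$, are tight.

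Let $f$ be continuous with $|f|\le1$, and let $\Gamma:=\mathcal N(0,1)$. For fixed $s$ we have $\nu_{t+s}(f)=\nu_t(P_s(\theta_t)f)$. By Theorem \ref{exist}, $P_s(\theta_t)f\to P_s(0)f$ locally uniformly as $t\to\infty$. Hence, for all $s,R>0$,
\[
\limsup_{t\to\infty}|\nu_t(f)-\Gamma(f)|\le\sup_{|x|\le R}|P_s(0)f(x)-\Gamma(f)|+2\sup_{t\ge1}\nu_t(|x|>R).
\]
In the zero environment $Z$ is the Ornstein-Uhlenbeck process, so $\delta_xP_s(0)=\mathcal N(e^{-s/2}x,1-e^{-s})$. Let $s\to\infty$, and then $R\to\infty$.\hfill$\Box$

\end{document}
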